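# A counting proof of the capacity theorem for noisy permutation channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makur proved that a strictly positive "full rank" channel of rank $r$ has noisy permutation capacity $(r-1)/2$. Tang and Polyanskiy later removed the full-rank hypothesis. We give a short, self-contained proof for every rank, with a strong converse. If there are $k$ output letters, then only $O(n^{r-1}n^{(k-r)/2})$ output histograms are likely to occur, and each has probability $O(n^{-(k-1)/2})$. The product of these two numbers, $O(n^{(r-1)/2})$, bounds the number of messages. A separate last section refines the count to determine the capacity of every finite channel, zero entries included.

## 1. Introduction

### The model

Let $W$ be a stochastic matrix of rank $r$, with inputs $1,\dots,q$ and outputs $1,\dots,k$, where $k\ge2$. Write $W_x=W(\cdot|x)$ for its rows.

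One of $M$ equally likely messages is encoded as a word $(x_1,\dots,x_n)$. The channel draws independent letters $Z_i\sim W_{x_i}$, and the decoder receives them in uniformly random order. Encoder and decoder may be randomized. Let $P_c$ be the probability of decoding correctly.

A rate $R\ge 0$ is *achievable* if there are codes with $M=\lceil n^R\rceil$ and $P_c\to1$ as $n\to\infty$. The capacity $C_{\rm perm}(W)$ is the supremum of the achievable rates.

### Previous results

Makur [1] introduced this capacity. His main theorem [1, Theorem 4] states that

$$C_{\rm perm}(W)=\frac{r-1}{2}$$

if all entries of $W$ are positive and $r=\min\{\operatorname{ext}(W),k\}$. Here $\operatorname{ext}(W)$ is the number of extreme points of the convex hull of the rows. The main difficulty is the upper bound, for which the following proofs are known.

- **Makur [1]** proves two converses. The bound $(k-1)/2$ uses Fano's inequality and a chain of conditional entropy estimates, resting on a cited approximation of the binomial entropy. The bound $(\operatorname{ext}(W)-1)/2$ additionally needs a reduction of the input alphabet, an exchange of the noise with the permutation, and a degradation theorem for symmetric channels.
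- **Tang and Polyanskiy [2]** prove the formula for every strictly positive $W$. They bound mutual information with two tools. One is a sharp Kullback–Leibler comparison between a noisy fixed-type word and an i.i.d. word, which uses a cited concentration-function inequality. The other is a covering theorem for Kullback–Leibler divergence.
- **Feng et al. [3, 4]** prove strong converses for strictly positive $W$. In [4] they show that, at any fixed error probability, the largest code has $\log M=\frac{r-1}{2}\log n+O(1)$. The proof combines the meta-converse, divergence covering and a local hypothesis-testing estimate. They also give refined bounds on the constant term, which we do not pursue.

### What is new

Our contribution is a simpler proof of the following theorem. Throughout, $C$ denotes a constant that depends only on $W$ and may change from line to line.

**Theorem 1.** *Let $n\ge1$ and $K\ge1$.*

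*(a) For every $W$ there is a code with at least $\big(\sqrt n/(2rK)\big)^{r-1}$ messages, each of which is decoded wrongly with probability at most $C/K^2$.*

*(b) If $W$ is strictly positive, every code with $M$ messages satisfies*

$$P_c\le \frac{C}{K^2}+\frac{C\,K^{k-r}\,n^{(r-1)/2}}{M}.$$

*In particular, $C_{\rm perm}(W)=(r-1)/2$ for every strictly positive $W$.*

For the last sentence, take $K=\log_2 n$. By (a), every rate below $(r-1)/2$ is achievable, after discarding surplus messages. By (b), $P_c\to0$ at every rate above $(r-1)/2$.

Since $r\le\min\{\operatorname{ext}(W),k\}$, this contains Theorems 1–4 of [1], as well as the main theorem of [2]. Taking $K$ to be a large constant gives the fixed-error result of [4] stated above.

The proof occupies Sections 2 and 3. It uses linear algebra, the Chebyshev and Cauchy–Schwarz inequalities, and two elementary facts about binomial variables, which we prove. It needs no entropy, divergence, covering theorem, channel degradation or limit theorem.

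The new step is to bring in the rank by counting likely histograms (Lemma 1). This replaces both Makur's second converse and the divergence coverings of [2, 4]. The other ingredients have precedents:

- Inequality (1) below is the classical packing argument for strong converses, in the style of Wolfowitz.
- The bound in Lemma 2 is known in other contexts; see [5, Lemma 3] and [6, Proposition 5.21]. Our proof extracts fair coins from the noise, an idea that goes back to Kolmogorov and Rogozin [7].
- For $r=k$, our converse is an analogue of Makur's first converse, with point probabilities in place of entropy.
- The code in Section 3 is a deterministic version of Makur's.

Section 4 extends the count to arbitrary $W$. It is not needed for Theorem 1.

## 2. The converse

Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$, and let $T=\sum_i e_{Z_i}$ be the output *histogram*. Thus $T_y$ counts the occurrences of $y$, and $\sum_yT_y=n$.

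Given $T$, the received word is a uniformly random arrangement of its letters, whatever the message. So any decoder can be simulated from $T$ and independent randomness. Now $P_c$ is an average over the randomness of the encoder and decoder, so that randomness can be fixed without lowering $P_c$.

We may therefore assume that a code consists of $M$ codewords and disjoint sets $D_1,\dots,D_M$ of histograms, where $T\in D_u$ is decoded as message $u$.

Suppose that $G$ is a set of histograms such that, for every codeword,

$$\mathbb P(T\notin G)\le\delta\qquad\text{and}\qquad \max_t\mathbb P(T=t)\le p.$$

Then, because the sets $D_u$ are disjoint,

$$M P_c=\sum_{u=1}^M\mathbb P(T\in D_u\mid u\text{ sent})\le\sum_{u=1}^M\big(\delta+p\,|D_u\cap G|\big)\le M\delta+p\,|G|.\tag{1}$$

The next two lemmas supply $G$ and $p$.

**Lemma 1 (few histograms are likely).** *There is a set $G$ of histograms with*

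$$|G|\le(n+1)^{r-1}\,(2K\sqrt n+1)^{k-r}$$

*such that $\mathbb P(T\notin G)\le C/K^2$ for every codeword.*

*Proof.* The columns of $W$ sum to the all-ones vector. So we can number the outputs in such a way that the all-ones vector and the first $r-1$ columns form a basis of the column space. For $r\le y<k$, write

$$W(y|x)=a_y+\sum_{j<r}b_{yj}W(j|x)\qquad\text{for all }x,\tag{2}$$

and put $F_y(t)=t_y-na_y-\sum_{j<r}b_{yj}t_j$. Let $G$ be the set of histograms $t$ with $|F_y(t)|\le K\sqrt n$ for all these $y$.

We have

$$F_y(T)=\sum_{i=1}^n\Big(\mathbf 1\{Z_i=y\}-a_y-\sum_{j<r}b_{yj}\mathbf 1\{Z_i=j\}\Big).$$

The terms are independent and bounded. By (2) they have mean zero, whatever the codeword. Hence $\mathbb E F_y(T)^2\le Cn$, and Chebyshev's inequality with a union bound over $y$ gives $\mathbb P(T\notin G)\le C/K^2$.

To count $G$, first choose $t_1,\dots,t_{r-1}$, each in at most $n+1$ ways. Each of $t_r,\dots,t_{k-1}$ then lies in a known interval of length $2K\sqrt n$. Finally, $t_k$ is determined by $\sum_yt_y=n$. ∎

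The second lemma uses two standard facts.

**(B1)** *A $\mathrm{Bin}(\ell,\frac12)$ variable takes each value with probability at most $(\ell+1)^{-1/2}$.*

Indeed, for $\ell\in\{2s-1,2s\}$ the largest probability is $\binom{2s}{s}4^{-s}=\prod_{i=1}^s\frac{2i-1}{2i}$. Its square is at most $\prod_{i=1}^s\frac{2i-1}{2i}\cdot\frac{2i}{2i+1}=\frac1{2s+1}$.

**(B2)** *If $L\sim\mathrm{Bin}(m,\theta)$ with $\theta>0$, then $\mathbb E\big[(L+1)^{-1/2}\big]\le(\theta(m+1))^{-1/2}$.*

Indeed, $\mathbb E\frac1{L+1}=\int_0^1\mathbb E z^L\,dz=\int_0^1(1-\theta+\theta z)^m\,dz\le\frac1{\theta(m+1)}$. Now apply Cauchy–Schwarz.

**Lemma 2 (every histogram is unlikely).** *If all entries of $W$ are at least $\nu>0$, then for every codeword and every $t$,*

$$\mathbb P(T=t)\le\Big(\frac{k}{2\nu n}\Big)^{(k-1)/2}.$$

*Proof.* Choose disjoint blocks $I_1,\dots,I_{k-1}$ of $m=\lfloor n/k\rfloor$ positions each. At a position $i\in I_j$, the outputs $j$ and $k$ both have probability at least $\nu$. So we may generate $Z_i$ as follows, independently for different positions.

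- With probability $2\nu$, *mark* the position and toss a fair coin. Output $j$ on heads and $k$ on tails.
- Otherwise, draw $Z_i$ from the remaining mass $W_{x_i}-\nu e_j-\nu e_k$, normalized.

Positions outside the blocks are unmarked. The numbers $L_j$ of marks in the blocks are independent $\mathrm{Bin}(m,2\nu)$ variables.

Condition on the set of marked positions and on all unmarked outputs. Then

$$T=\text{a fixed vector}+\sum_{j<k}H_j\,(e_j-e_k),$$

where the head counts $H_j\sim\mathrm{Bin}(L_j,\frac12)$ are independent. The vectors $e_j-e_k$ are linearly independent, so at most one value of $(H_1,\dots,H_{k-1})$ gives $T=t$. By (B1), the conditional probability of $T=t$ is at most $\prod_j(L_j+1)^{-1/2}$. Taking expectations and using (B2),

$$\mathbb P(T=t)\le\prod_{j}\big(2\nu(|I_j|+1)\big)^{-1/2}.\tag{3}$$

Finally, $|I_j|+1\ge n/k$. ∎

*Proof of Theorem 1(b).* The two lemmas give $\delta=C/K^2$ and

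$$p\,|G|\le C\,K^{k-r}\,n^{(r-1)+\frac{k-r}2-\frac{k-1}2}=C\,K^{k-r}\,n^{(r-1)/2}.$$

Insert these in (1) and divide by $M$. ∎

## 3. Achievability

*Proof of Theorem 1(a).* Number the inputs so that $W_1,\dots,W_r$ are linearly independent. Then for each $j<r$ there is a function $g_j$ on the outputs with

$$\sum_yW(y|x)\,g_j(y)=\mathbf 1\{x=j\}\qquad(1\le x\le r).$$

Let $\Delta=\lceil K\sqrt n\rceil\le2K\sqrt n$. A message is a tuple $(n_1,\dots,n_{r-1})$ of multiples of $\Delta$ in $[0,n/r]$. Each entry has at least $n/(r\Delta)\ge\sqrt n/(2rK)$ possible values.

Send $n_j$ copies of each letter $j<r$, and fill the rest of the word with the letter $r$. The decoder computes

$$\hat n_j=\sum_yg_j(y)T_y=\sum_{i=1}^n g_j(Z_i)$$

and rounds it to the nearest multiple of $\Delta$. The variable $\hat n_j$ has mean $n_j$ and variance at most $Cn$. By Chebyshev's inequality, the error probability is at most

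$$\sum_{j<r}\mathbb P\big(|\hat n_j-n_j|\ge\Delta/2\big)\le C/K^2.\qquad∎$$

This completes the proof of Makur's theorem, and of its extension to every rank.

## 4. A further result: channels with zero entries

Makur [1, Conclusion] asks for the capacity of an arbitrary $W$. Tang and Polyanskiy [2] settle erasure channels, the Z-channel, and block diagonal channels with strictly positive blocks. A refinement of our count settles every case. To my knowledge this result is new.

Let $\mathcal Y_x$ be the support of $W_x$. For a nonempty set $S$ of inputs, form the graph on $\bigcup_{x\in S}\mathcal Y_x$ in which two outputs are adjacent if they lie in a common $\mathcal Y_x$ with $x\in S$. Let $\beta(S)$ be its number of connected components, and let $r(S)$ be the rank of the rows indexed by $S$.

**Theorem 2.** *For every stochastic matrix $W$,*

$$C_{\rm perm}(W)=\gamma:=\max_{S\ne\emptyset}\frac{r(S)+\beta(S)-2}{2}.$$

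*Moreover, $P_c\to0$ at every rate above $\gamma$.*

For erasure channels and the Z-channel with nontrivial noise, all supports share a letter, so $\gamma=(r-1)/2$. For $\beta$ strictly positive diagonal blocks, $\gamma=(r+\beta-2)/2$. These values agree with [2]. The maximum may require a proper subset of the inputs, as it does for the $3\times3$ identity matrix with a uniform row appended.

### Achievability

Fix $S$, and put $s=r(S)$ and $\beta=\beta(S)$. Choose $s$ inputs of $S$ with linearly independent rows. These rows span all rows of $S$, so their supports cover the graph. Each support lies within one component. For each component, call one of the chosen inputs supported there its *leader*.

Form codewords as follows:

- The count of each of the $s-\beta$ chosen non-leaders is any multiple of $\Delta=\lceil K\sqrt n\rceil$ in $[0,n/s]$.
- The count of each of the first $\beta-1$ leaders is any integer in $[0,n/s]$.
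- The last leader fills the rest of the word.

As in Section 3, the decoder recovers the non-leader counts with error probability at most $C/K^2$. The number of letters received in a component equals the number of transmitted letters supported there, so subtraction gives the leader counts.

There are at least $(\sqrt n/(2sK))^{s-\beta}(n/s)^{\beta-1}$ messages. Taking $K=\log_2n$ achieves every rate below $(s+\beta-2)/2$.

### Converse

Delete any outputs that never occur, and let $\nu$ be the smallest positive entry of $W$. As in Section 2, we may assume that the code is deterministic.

For a codeword with $n_x$ copies of the letter $x$, let $N_x$ be the power of two with $N_x\le n_x+1<2N_x$. Group the messages according to $(N_1,\dots,N_q)$. There are at most $(1+\log_2(n+1))^q$ groups, and we apply (1) to each.

Fix a group, and number the inputs so that $N_1\ge\dots\ge N_q$. There are finitely many numberings, so all constants below can be chosen to depend only on $W$. Let $k_x$, $r_x$ and $\beta_x$ be the number of vertices, the rank and the number of components for $S=\{1,\dots,x\}$. Set $k_0=r_0=\beta_0=0$. Write $\partial k_x=k_x-k_{x-1}$, and define $\partial r_x$ and $\partial\beta_x$ likewise.

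**Point probabilities.** Add the cliques $\mathcal Y_1,\mathcal Y_2,\dots$ one at a time, extending a spanning forest at each step. After step $x$ the forest has $k_x-\beta_x$ edges. So step $x$ adds $\partial k_x-\partial\beta_x\le k$ edges, all inside $\mathcal Y_x$. Give each of these edges its own block of $\lfloor n_x/k\rfloor$ positions carrying the letter $x$.

Repeat the proof of Lemma 2, letting the coins in the block of an edge $\{y,y'\}$ choose between $y$ and $y'$. The vectors $e_y-e_{y'}$ of the edges of a forest are linearly independent, as one sees by removing leaves. So (3) holds, with one factor for each edge. Since $\lfloor n_x/k\rfloor+1\ge N_x/k$, we may take

$$p=C\prod_xN_x^{(\partial\beta_x-\partial k_x)/2}.\tag{4}$$

**Likely histograms.** Let $B=\{b\ge2:\partial r_b=1\}$. Each row $W_x$ is a linear combination of $W_1$ and the rows $W_b$ with $b\in B$, $b\le x$. The coefficients sum to $1$, because every row sums to $1$. Hence

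$$\mathbb ET=\sum_xn_xW_x=nW_1+\sum_{b\in B}c_b\,(W_b-W_1).$$

Only inputs $x\ge b$ contribute to $c_b$, so $|c_b|\le CN_b$.

Round each $c_b$ to the nearest multiple of $\sqrt{N_b}$, and call the resulting vector the *centre* of the codeword. The number of distinct centres in the group is at most

$$C\prod_{b\in B}\sqrt{N_b}=C\,N_1^{-1/2}\prod_xN_x^{\partial r_x/2}.\tag{5}$$

For an output $y$, let $V_y=N_x$, where $x$ is the first input with $y\in\mathcal Y_x$. Then

$$\operatorname{Var}T_y\le\mathbb ET_y\le2qV_y.$$

If coordinate $y$ of $W_b-W_1$ is nonzero, then $y\in\mathcal Y_1\cup\mathcal Y_b$, and so $N_b\le V_y$. Thus rounding moves $\mathbb ET_y$ by at most $q\sqrt{V_y}$.

Let $G$ consist of the histograms $t$ for which some centre $z$ of the group satisfies $|t_y-z_y|\le(K+q)\sqrt{V_y}$ for all $y$. By Chebyshev's inequality, $\mathbb P(T\notin G)\le C/K^2$ for every codeword in the group.

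Fix $y_0\in\mathcal Y_1$. Since $t_{y_0}$ is determined by the other coordinates, the number of histograms that one centre contributes to $G$ is at most

$$C K^k\prod_{y\ne y_0}\sqrt{V_y}=C K^k\,N_1^{-1/2}\prod_xN_x^{\partial k_x/2}.\tag{6}$$

**The product.** Multiply (4), (5) and (6), and put $N_{q+1}=1$. The exponents $\partial k_x$ cancel, and summation by parts gives

$$p\,|G|\le CK^k\,N_1^{-1}\prod_{x}N_x^{(\partial r_x+\partial\beta_x)/2}
=CK^k\prod_{x=1}^q\Big(\frac{N_x}{N_{x+1}}\Big)^{(r_x+\beta_x-2)/2}.$$

Every ratio is at least $1$, every exponent is at most $\gamma$, and $\gamma\ge0$. So the last product is at most $N_1^\gamma\le(n+1)^\gamma$. Summing (1) over the groups and dividing by $M$ yields

$$P_c\le\frac C{K^2}+\frac{C K^k\,(1+\log_2(n+1))^q\,(n+1)^\gamma}{M}.$$

With $K=\log_2n$, this tends to $0$ at every rate above $\gamma$. ∎
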